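# Ergodicity of billiard frame flows and quantum ergodicity for electromagnetic cavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a flat torus of dimension $d\ge3$ from which finitely many balls of a common radius $r$ are removed. For arbitrary centres and all sufficiently small $r$ we prove that the billiard frame flow is ergodic. We deduce quantum ergodicity for the Hodge Laplacian on coclosed forms of every degree. In particular, in a rectangular perfectly conducting cavity containing small conducting balls, almost all electromagnetic modes equidistribute in position, direction and polarisation.

## Introduction

If a geodesic flow is ergodic, almost all eigenfunctions of the Laplacian equidistribute in phase space [Shn74, Zel87, Col85]. The same holds for the scalar Laplacian in an ergodic billiard [GL93, ZZ96]. The modes of a three-dimensional conducting cavity, however, solve Maxwell's equations, which in general do not reduce to a scalar problem. The modes of a chaotic cavity are commonly assumed to be equidistributed and isotropically polarised. This assumption underlies the plane wave model of reverberation chambers [Hil98], and its consequences have been tested in microwave Sinai billiards [A+97, EDKS99]. To our knowledge it has not been proved for any cavity. The goal of this paper is to prove it for Sinai billiards with small spherical scatterers.

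For vector valued waves, ergodicity of the rays is not enough. Bolte and Glaser [BG00, BG04] showed that quantum ergodicity for matrix valued operators follows from the ergodicity of a skew product which also transports the internal degrees of freedom. Jakobson and Strohmaier [JS07] identified this skew product, for the Hodge Laplacian on a closed manifold, as a frame flow. In negative curvature the frame flow is ergodic in odd dimensions other than seven [BGr80], and in the remaining dimensions under pinching assumptions [CLMS24]. These proofs rest on the continuity of invariant structures. For a billiard, grazing collisions make the dynamics discontinuous and this starting point is lost. The billiard flow among spherical scatterers is known to be ergodic [SC87, BCST02], but we know of no corresponding result for its frame flow when $d\geq 3$.

Our main results are the ergodicity of the frame flow in section 4 and the quantum ergodicity theorem in section 6. The first holds in every dimension $d\ge3$, even or odd. The second applies to coclosed forms of every degree, and contains the statement about Maxwell's equations as Corollary 6.2.

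The proof starts from the fact that small scatterers expand wave fronts very strongly. Estimating the distance to the singularities in the manner of Sinai and Chernov [SC87], we show that a typical unstable manifold covers the whole of the next scatterer. A typical past and a typical future can therefore be joined by an orbit that follows a prescribed polygon of centres. This is a construction of anti-integrable type, cf. [Che04]. By an argument going back to Hopf and Livšic [Liv72], a measurable invariant polarisation must be respected by all these orbits. As $r\to0$ their holonomies become explicit products of reflections, and these leave no polarisation invariant. In dimension three, finite holonomy groups have to be excluded separately, which we do with the geometric phase of a skew ray trapped between two balls. On the quantum side we follow the reduction to the skew product and Schur's lemma of [BG04], with Gaussian beams in place of an Egorov theorem.

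The radius has to lie below a threshold depending on the centres. We do not compute this threshold, and the case of large scatterers remains open.

## 1 Background on billiards and polarisation transport

Let $d\ge3$, let $\Lambda\subset\mathbb R^d$ be a lattice, and let $\mathcal C\subset\mathbb R^d$ be a non-empty, locally finite, $\Lambda$-invariant set of *centres*. Write $2\tau_*$ for the least distance between two centres, and $B_c$ for the closed ball of radius $r<\tau_*/2$ about $c$. The table is
$$Q=\Bigl(\mathbb R^d\setminus\bigcup_{c\in\mathcal C}\operatorname{int}B_c\Bigr)\Big/\Lambda .$$
Unless stated otherwise, constants depend only on $d$, $\Lambda$ and $\mathcal C$.

The collision space $X$ consists of the triples $(c,n,v)$ with $c\in\mathcal C/\Lambda$, $n,v\in S^{d-1}$ and $v\cdot n>0$. The billiard map $T$ preserves the probability measure $\mu$ proportional to $(v\cdot n)\,dn\,dv$. We only consider orbits which are infinite in both directions and free of tangencies; they have full measure.

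The orbit of $x\in X$, lifted to $\mathbb R^d$, has collision points $q_k=c_k+rn_k$. It flies from $q_k$ to $q_{k+1}$ in the direction $v_k$ for a time $\tau_k\ge\tau_*$, and we put $\cos\varphi_k=v_k\cdot n_k$. With $R_n=1-2nn^{T}$ one has $v_k=R_{n_k}v_{k-1}$. For unit vectors $u\ne u'$ we denote by $R(u,u')$ the reflection that exchanges them. Reversing the flight from $q_0$ to $q_1$ defines a $\mu$-preserving involution of $X$, the time reversal. Moreover,
$$\mu\{\sin\varphi_0\le s\}=s^{d-1},\qquad\text{hence}\qquad\mu\{\cos\varphi_0<t\}\le d\,t^2. \tag{1.1}$$

Let $W^u(x)$ be the set of $z$ for which $\operatorname{dist}(T^{-k}z,T^{-k}x)$ decays exponentially as $k\to\infty$, and define $W^s(x)$ in the same way with $T^k$. We use the following known facts.

**(B1)** $T$ is ergodic [SC87, BCST02].

**(B2)** If $\mu(N)=0$, then $W^u(x)\cap W^s(y)\cap N=\emptyset$ for $\mu\times\mu$-almost every $(x,y)$.

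This is the absolute continuity theorem of Katok and Strelcyn [KS86], see also [SC87, BCST03], in the form that we need. For almost all $x,y$ the two sets are covered by countably many images of local invariant manifolds. These are transversal, being diverging and converging wave fronts, respectively. For almost every $x$ the set $N$ has volume zero in $W^u(x)$, and the stable manifolds through a set of volume zero in a transversal fill a $\mu$-null set.

**(B3)** Consider a one-parameter family of trajectories issuing from a fixed point, with a common sequence of transversal reflections. Let $\eta_k$ be the length of the component of the variation $\dot q_k$ orthogonal to the trajectory. Then
$$\eta_{k+1}\ge\Bigl(1+\frac{2\tau_k\cos\varphi_k}{r}\Bigr)\eta_k,\qquad|\dot n_k|\le\frac{\eta_k}{r\cos\varphi_k},\qquad|\dot v_k|\le\frac{\eta_{k+1}}{\tau_k}. \tag{1.2}$$
Here $q_{k+1}$ may also be a free end point. The end point is locally a diffeomorphic function of the initial direction and the total length.

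Indeed, just after the $k$-th collision the curvature operator $\mathfrak B$ of the front satisfies $\mathfrak B\ge2\cos\varphi_k/r$, and the following flight multiplies transversal displacements by $1+\tau_k\mathfrak B$, see [BCST03].

Fix $e\in S^{d-1}$ and let $K\cong\mathrm O(d-1)$ be its stabiliser in $\mathrm O(d)$. The *frame flow* acts on $Q\times\mathrm O(d)$. A point $(q,g)$ moves with velocity $ge$, and at a collision with normal $n$ the frame $g$ is replaced by $R_ng$. The flow preserves the product of Lebesgue and Haar measure. It is a suspension of the skew product
$$(x,g)\mapsto(Tx,R_{n_1}g),\qquad ge=v_0, \tag{1.3}$$
whose fibres are copies of $K$.

**Definition 1.1.** Let $(\rho,V)$ be a finite-dimensional unitary representation of $\mathrm O(d)$. An *invariant field* is a measurable map $\sigma:X\to V$ such that $\sigma(Tx)=\rho(R_{n_1})\sigma(x)$ almost everywhere. It is *isotropic* if there is a $K$-fixed vector $w$ such that, almost everywhere, $\sigma(x)=\rho(g)w$ whenever $ge=v_0$.

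By (B1) an invariant field has constant norm. For $z\in W^u(x)$ and $z'\in W^s(y)$ we define the holonomies
$$\mathsf h^u(x,z)=\lim_{j\to\infty}\bigl(R_{n_0(z)}\cdots R_{n_{-j}(z)}\bigr)\bigl(R_{n_0(x)}\cdots R_{n_{-j}(x)}\bigr)^{-1},$$
$$\mathsf h^s(z',y)=\lim_{j\to\infty}\bigl(R_{n_j(y)}\cdots R_{n_1(y)}\bigr)^{-1}\bigl(R_{n_j(z')}\cdots R_{n_1(z')}\bigr).$$
By telescoping, the limits exist and
$$\|\mathsf h^u-1\|\le4\sum_{k\le0}|n_k(z)-n_k(x)|,\qquad\|\mathsf h^s-1\|\le4\sum_{k\ge1}|n_k(z')-n_k(y)|. \tag{1.4}$$
They map $v_0(x)$ to $v_0(z)$ and $v_0(z')$ to $v_0(y)$, respectively.

**Lemma 1.2.** *For every invariant field there is a $T$-invariant set $\mathcal G$ of full measure such that*
$$\sigma(z)=\rho(\mathsf h^u(x,z))\sigma(x),\qquad\sigma(y)=\rho(\mathsf h^s(z',y))\sigma(z')$$
*whenever $x,z,y,z'\in\mathcal G$, $z\in W^u(x)$ and $z'\in W^s(y)$.*

*Proof.* Choose a compact set $Y$ with $\mu(Y)>1/2$ on which $\sigma$ is continuous. Let $\mathcal G$ consist of the orbits along which the invariance relation holds and which visit $Y$ with frequency $\mu(Y)$ in both time directions. For $x,z\in\mathcal G$ there are infinitely many $j$ such that $T^{-j}x$ and $T^{-j}z$ both lie in $Y$. Along these $j$ one has $\sigma(T^{-j}z)-\sigma(T^{-j}x)\to0$. Transporting both vectors to time zero gives the first identity. The second is proved in the same way. ∎

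## 2 Gluing of orbits

We call a pair of distinct centres $(a,b)$ *clear* if all other centres have distance greater than $2r$ from the segment $[a,b]$. A segment from $B_a$ to $B_b$ then meets no other ball. The pair $(c_0,c_1)$ will be called the *channel* of $x$.

**Lemma 2.1.** *There is a constant $m_0>0$ such that, for all small $r$, the points with a clear channel have measure at least $m_0$.*

*Proof.* Consider the billiard with the same centres and radius $r'=12dr$, and put $\beta=1/(4d)$. By (1.1), the flights of this billiard with $\sin\varphi_0,\sin\varphi_1\le1-\beta$ have measure at least $1/2$.

For such a flight let $f_0,f_1$ be the points of its line closest to $c_0,c_1$. The segment $[f_0,f_1]$ consists of the flight and of two pieces inside the balls at its ends. It therefore has distance at least $r'$ from every other centre. Each point of $[c_0,c_1]$ lies within $(1-\beta)r'$ of $[f_0,f_1]$. Hence the other centres have distance at least $\beta r'=3r$ from $[c_0,c_1]$, and $(c_0,c_1)$ is clear for the radius $r$.

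In the larger billiard the flights from $a$ to $b$ have measure at most $C(r'/|b-a|)^{d-1}$. In the original billiard they have measure at least $C^{-1}(r/|b-a|)^{d-1}$ if $(a,b)$ is clear. Summation over the clear pairs modulo $\Lambda$ proves the claim. ∎

We next single out orbits whose past stays away from the singularities. Put
$$\delta=r^{1/4},\qquad\varepsilon_j=\delta^{(j+1)/3}\quad(j\ge0),$$
and call a collision *steep* if $\cos\varphi\ge2\delta$. A point $x$ is *past-regular* if, for every $j\ge0$:

- **(R1)** more than half of the collisions $0,-1,\dots,-j$ are steep;
- **(R2)** $\cos\varphi_{-j}\ge2\varepsilon_j$;
- **(R3)** the flight from $q_{-j-1}$ to $q_{-j}$ has distance at least $r\varepsilon_j$ from every ball other than the two at its ends.

A point is *future-regular* if its time reversal is past-regular.

**Lemma 2.2.** *The measure of the set of past-regular points tends to one as $r\to0$.*

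*Proof.* By the maximal ergodic inequality and (1.1), condition (R1) fails on a set of measure at most $8d\delta^2$. Condition (R2) fails on a set of measure at most $4d\sum_j\varepsilon_j^2$.

A flight violating (R3) passes some centre at a distance between $r$ and $(1+\varepsilon_j)r$, and the closest point lies in the interior of the flight. The oriented line and that centre determine the flight. Up to normalisation $\mu$ is the invariant measure on oriented lines, so these flights have measure at most $(1+\varepsilon_j)^{d-1}-1$. The sum over $j$ tends to zero with $r$. ∎

The following lemma says that the unstable manifold of a regular point covers the entire next scatterer.

**Lemma 2.3.** *Let $r$ be small and let $x$ be past-regular with a clear channel. Then there are maps $\alpha_k:B_{c_1}\to S^{d-1}$, $k\le0$, such that*
$$\alpha_k(q_1)=n_k(x),\qquad|\alpha_k(p)-\alpha_k(p')|\le\varepsilon_{|k|}^2\,|p-p'|/r. \tag{2.1}$$
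*For every $p\in B_{c_1}$, the broken line through the points $c_k+r\alpha_k(p)$ that ends at $p$ is a billiard trajectory without tangencies, provided that $B_{c_1}$ is ignored during the last flight.*

*Proof.* Fix $m$. Consider trajectories which start at $q_{-m-1}$, are reflected by the balls about $c_{-m},\dots,c_0$, and end at a point $p\in B_{c_1}$. Call such a trajectory *controlled* if it meets no further ball, if $\cos\varphi_{-j}\ge\varepsilon_j$ for $0\le j\le m$, and if $\cos\varphi\ge\delta$ at the collisions that are steep for $x$.

For a controlled trajectory, each of the latter collisions contributes a factor of at least $2\tau_*\delta/r\ge\delta^{-2}$ in the first inequality of (1.2). Since $\eta_1\le|\dot p|$, condition (R1) gives $\eta_{-j}\le\delta^{j+1}|\dot p|$. Therefore
$$|\dot n_{-j}|\le\varepsilon_j^2\,|\dot p|/r,\qquad|\dot v_{-j}|\le\delta^j|\dot p|/\tau_*. \tag{2.2}$$
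At the collisions that are steep for $x$, (1.2) also gives $|\dot n_k|\le|\dot p|/(2\tau_*\delta^2)$.

Now move $p$ along a segment in $B_{c_1}$ starting at $q_1$. Its length is at most $2r=2\delta^4$. As long as the trajectory is controlled, the following hold for small $r$:

- $\cos\varphi_{-j}$ changes by at most $3\varepsilon_j^2<\varepsilon_j$;
- at a steep collision, $\cos\varphi$ changes by $O(\delta^2)$, which is less than $\delta$;
- the end points of the flight in (R3) move by at most $2r\varepsilon_j^2<r\varepsilon_j$;
- the last flight meets no other ball, because the channel is clear.

All conditions thus persist with a strict margin. By (B3) the trajectory can be continued along the whole segment. This yields a smooth family parametrised by the convex set $B_{c_1}$, and (2.2) gives the Lipschitz bound (2.1). The margins do not depend on $m$, so the Arzelà–Ascoli theorem and a diagonal argument for $m\to\infty$ finish the proof. ∎

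By time reversal, a future-regular point $y$ with a clear channel has a corresponding family $\beta_k:B_{c_0(y)}\to S^{d-1}$, $k\ge1$, describing trajectories that start at a given point of $B_{c_0(y)}$. We can now join a past to a future along a polygon.

**Proposition 2.4.** *Let $\theta>0$, and let $r$ be sufficiently small in terms of $\theta$. Let $x$ be past-regular and $y$ future-regular. Let $a_0,\dots,a_{m+1}$, $m\ge1$, be centres such that all pairs $(a_k,a_{k+1})$ are clear, the first being the channel of $x$ and the last that of $y$, modulo $\Lambda$. Suppose that their directions $u_k$ satisfy $|u_k-u_{k-1}|\ge\theta$.*

*Then there is $z\in W^u(x)$ with $c_k(z)=a_k$ for $0\le k\le m+1$ and $T^mz\in W^s(y)$. The matrix*
$$\mathsf h(z)=\mathsf h^s(T^mz,y)\,R_{n_m(z)}\cdots R_{n_1(z)}\,\mathsf h^u(x,z)$$
*satisfies*
$$\|\mathsf h(z)-R(u_{m-1},u_m)\cdots R(u_0,u_1)\|\le C\,(r^{1/6}+mr/\theta). \tag{2.3}$$
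*If $\sigma$ is an invariant field, then for almost every pair $(x,y)$ all the orbits so obtained satisfy*
$$\mathsf h(z)v_0(x)=v_0(y),\qquad\rho(\mathsf h(z))\sigma(x)=\sigma(y). \tag{2.4}$$

*Proof.* For unknown unit vectors $n_0,\dots,n_{m+1}$ put $q_k=a_k+rn_k$ and $v_k=(q_{k+1}-q_k)/|q_{k+1}-q_k|$. Consider the equations
$$n_0=\alpha_0(q_1),\qquad n_k=\frac{v_k-v_{k-1}}{|v_k-v_{k-1}|}\quad(1\le k\le m),\qquad n_{m+1}=\beta_1(q_m). \tag{2.5}$$
We have $|v_k-u_k|\le Cr$, and $v_k$ is a $Cr$-Lipschitz function of the unknowns. In the maximum norm the right-hand sides therefore have Lipschitz constant at most $\max(\varepsilon_0^2,Cr/\theta)\le1/4$. Hence (2.5) has a unique solution.

The middle equations express the law of reflection and give $v_{k-1}\cdot n_k<0<v_k\cdot n_k$. The flights meet no other balls, since the pairs are clear. Continue the trajectory into the past by $\alpha_k(q_1)$ and into the future by $\beta_k(q_m)$. This defines $z$.

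By (2.1) the normals of $z$ approach those of $x$ and of $y$ exponentially, with total deviation $O(\varepsilon_0^2)=O(r^{1/6})$. Together with (1.4) this proves (2.3).

Finally, $z\in W^u(x)\cap W^s(T^{-m}y)$. Apply (B2) to the complement of the set $\mathcal G$ of Lemma 1.2, for each of the countably many values of $m$. For almost every $(x,y)$ all the points $z$ then lie in $\mathcal G$, and Lemma 1.2 gives (2.4). ∎

## 3 Invariant fields

The relation (2.4) becomes explicit in the limit $r\to0$, where the orbits turn into polygons. An *edge* is an ordered pair of distinct centres with no further centre between them. Every fixed edge is clear for small $r$. The directions of the edges leaving a given centre $c$ are dense in $S^{d-1}$, because the directions from $c$ to the points of $c+\Lambda$ are dense.

A *chain* is a sequence of consecutive edges in which no two successive directions coincide. Any edge can be continued by a chain to any other. To see this, join the end of the first to the beginning of the second by a segment and split it at the centres it contains. Wherever a direction is repeated, insert an excursion along a non-collinear edge and back.

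**Proposition 3.1.** *For every $(\rho,V)$ there is $r_0>0$ such that, for $r<r_0$, all invariant fields with values in $V$ are isotropic.*

*Proof.* Let $P_v$ be the orthogonal projection onto the vectors fixed by the stabiliser of $v$ in $\mathrm O(d)$. Then $P_{gv}=\rho(g)P_v\rho(g)^{-1}$, so $P_{v_0}\sigma$ and $\sigma-P_{v_0}\sigma$ are invariant together with $\sigma$. If $ge=v_0$, the vector $\rho(g)^{-1}P_{v_0}\sigma(x)$ does not depend on the choice of $g$ and is a $T$-invariant function of $x$. By (B1) the field $P_{v_0}\sigma$ is isotropic.

If the proposition fails, there are thus radii $r\to0$ and invariant fields $\sigma_r$ with
$$|\sigma_r|=1,\qquad P_{v_0}\sigma_r=0.$$
By Lemmas 2.1 and 2.2 the past-regular points with a clear channel have positive measure, and so do the future-regular ones. Choose such points $x_r,y_r$ for which (2.4) holds. After translations by $\Lambda$ and passage to a subsequence, we may assume that:

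- the channel of $x_r$ ends at a fixed centre $a_{\rm in}$, and its direction tends to $u_{\rm in}$;
- the channel of $y_r$ begins at a fixed centre $a_{\rm out}$, and its direction tends to $u_{\rm out}$;
- $\sigma_r(x_r)\to f_{\rm in}$ and $\sigma_r(y_r)\to f_{\rm out}$.

Take any chain from $a_{\rm in}$ to $a_{\rm out}$ with directions $u_1,\dots,u_l$, where $u_1\ne u_{\rm in}$ and $u_l\neq u_{\rm out}$. Proposition 2.4 applies to it for small $r$, and (2.3), (2.4) give
$$f_{\rm out}=\rho\bigl(R(u_l,u_{\rm out})\cdots R(u_1,u_2)R(u_{\rm in},u_1)\bigr)f_{\rm in}. \tag{3.1}$$

For an edge $\gamma$ with direction $u_\gamma$, define $F(\gamma)$ by transporting $f_{\rm in}$ with these reflections along a chain that starts at $a_{\rm in}$ and ends with $\gamma$. The result does not depend on the chain. Indeed, two such chains can be continued to $a_{\rm out}$ in the same way, and then (3.1) applies to both. Consequently
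$$|F(\gamma)|=1,\qquad P_{u_\gamma}F(\gamma)=0,\qquad F(\gamma')=\rho(R(u_\gamma,u_{\gamma'}))F(\gamma) \tag{3.2}$$
whenever $\gamma'$ may follow $\gamma$ in a chain.

There is a non-degenerate triangle whose sides are edges: take one of least area among the triangles of centres contained in a given one. Let $\gamma$ be one of its sides, with direction $u$ and end point $c$. Let $\tilde\gamma$ be another edge ending at $c$, with direction $\tilde u\ne u$. By (3.2),
$$\rho(R(u,u'))F(\gamma)=\rho(R(\tilde u,u'))F(\tilde\gamma)$$
for a dense set of $u'$, and hence for all $u'\ne u,\tilde u$. Let $u'$ tend to $u$ from the direction of a unit vector $\nu\perp u$. Then $R(u,u')\to R_\nu$, so that
$$\rho(R_\nu)F(\gamma)=\rho(R(\tilde u,u))F(\tilde\gamma).$$
The right-hand side does not depend on $\nu$. Thus $F(\gamma)$ is fixed by all products $R_\nu R_{\nu'}$, and these generate $\mathrm{SO}(u^\perp)$.

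Going once around the triangle shows that $F(\gamma)$ is also fixed by a product of three reflections. This product fixes $u$ and has determinant $-1$. Hence $F(\gamma)$ is fixed by the entire stabiliser of $u$, which contradicts (3.2). ∎

## 4 Ergodicity of the frame flow

The threshold in Proposition 3.1 depends on the representation. We now remove this dependence.

**Theorem 4.1.** *Let $d\ge3$, and let $\Lambda$ and $\mathcal C$ be arbitrary. There is $r_0>0$ such that the frame flow on $Q\times\mathrm O(d)$ is ergodic for all $r<r_0$.*

*Proof.* By the reduction theorem for compact cocycles over an ergodic base [Zim76], there are a closed subgroup $H\subset K$ and a measurable frame $g(x)$ with $g(x)e=v_0$ such that
$$g(Tx)^{-1}R_{n_1}g(x)\in H,$$
and such that (1.3) is ergodic if $H=K$. Every $H$-fixed vector $w\in V$ gives an invariant field $\sigma=\rho(g(x))w$.

Suppose that $H=H_r\neq K$ along a sequence $r\to0$. Every irreducible representation of $K$ occurs in the restriction of some tensor power of $\mathbb C^d$. By Proposition 3.1, in each fixed representation of $K$ the groups $H_r$ and $K$ eventually have the same fixed vectors. By the Peter–Weyl theorem the Haar measures of $H_r$ converge to that of $K$. In particular, $H_r$ becomes dense in $K$ and is eventually not contained in $\mathrm{SO}(d-1)$.

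The orthogonal projection of $\mathfrak{so}(d-1)$ onto the Lie algebra of $H_r$ commutes with $H_r$, hence eventually with $K$. The adjoint representation of $\mathrm O(d-1)$ is irreducible, also for $d-1=4$. Since $H_r\ne K$, it follows that $H_r$ is finite.

Let $d\ge4$. By Jordan's theorem there is an integer $J$, depending only on $d$, such that the $J$-th powers of any two elements of $H_r$ commute. In the limit the same holds in $\mathrm{SO}(d-1)$. This is impossible, because that group is non-abelian and each of its elements is a $J$-th power.

Let $d=3$. As $H_r$ is finite, some representation of $\mathrm O(3)$, now depending on $r$, contains an $H_r$-fixed vector $w$ that is not fixed by $\mathrm{SO}(2)$. The stabiliser of $w$ in $K$ is finite. Choose $x_r,y_r$ for the corresponding invariant field, and pass to a subsequence on which $a_{\rm in},a_{\rm out}$ are fixed and the channel directions converge, as in section 3. For each $r$ only finitely many orthogonal matrices satisfy the two conditions (2.4).

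Now fix three non-coplanar edges $(a',a)$, $(a,b)$ and $(a,a'')$. Consider the chains which lead from $a_{\rm in}$ to $(a',a)$ in a fixed way, make $s$ round trips $a\to b\to a$, and continue through $(a,a'')$ to $a_{\rm out}$ in a fixed way. For one sufficiently small $r$ of the sequence, Proposition 2.4 applies to all $s$ and yields matrices $\mathsf h_s$ obeying (2.4). By Lemma A.1, the differences $\mathsf h_s-\mathsf h_{2s}$ are non-zero for large $s$ and tend to zero. Hence $\mathsf h_s$ takes infinitely many values, which is a contradiction. ∎

## 5 Limits of spectral projections

Fix $0\le p\le d-1$. We identify $p$-forms on $Q$ with functions taking values in $\Lambda^p\mathbb C^d$, and from now on $\rho$ denotes the natural representation of $\mathrm O(d)$ on this space. Let $\Delta=dd^*+d^*d$ carry the relative boundary conditions, which require the tangential parts of $u$ and of $d^*u$ to vanish on $\partial Q$. The space
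$$\mathcal H_p=\{u\in L^2:\ d^*u=0\}$$
reduces $\Delta$. Let $(u_j)$ be any orthonormal basis of $\mathcal H_p$ with $\Delta u_j=\lambda_j^2u_j$. For $d=3$ and $p=1$ these are the electric fields of the modes of a perfectly conducting cavity:
$$\operatorname{curl}\operatorname{curl}E=\lambda^2E,\qquad\operatorname{div}E=0,\qquad n\times E|_{\partial Q}=0. \tag{5.1}$$

Let $\Pi(\xi)$ be the orthogonal projection onto $\Lambda^p(\xi^\perp)\otimes\mathbb C$, which has rank $k_p=\binom{d-1}p$. Weyl's law for $\Delta$ and the Hodge decomposition give
$$N(\lambda):=\#\{j:\lambda_j\le\lambda\}\sim k_p\operatorname{vol}(Q)\operatorname{vol}(B^d)\,(\lambda/2\pi)^d, \tag{5.2}$$
where $B^d$ is the unit ball.

Let $\zeta=(q,\xi)$ with $q$ in the interior $Q^\circ$, and let $Z$ be a complex symmetric matrix with $\operatorname{Im}Z>0$. Denote by $\psi^Z_\zeta$ the normalised wave packet proportional to
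$$\exp\tfrac ih\bigl(\xi\cdot(x-q)+\tfrac12Z(x-q)\cdot(x-q)\bigr),$$
cut off near $q$. Let $\Phi^t$ be the billiard flow with velocity $2\xi$, and let $\mathsf R_t(\zeta)$ be the ordered product of the reflections met up to time $t$. Let $\Omega_t$ be the open set of full measure on which these reflections are transversal and $\Phi^t\zeta$ is an interior point. Appendix B shows that
$$e^{-ith\Delta}\bigl(\psi^{i1}_\zeta w\bigr)=e^{i\vartheta}\,\psi^{Z_t(\zeta)}_{\Phi^t\zeta}\,\rho(\mathsf R_t(\zeta))w+O(h^{1/2}) \tag{5.3}$$
in $L^2$, locally uniformly on $\Omega_t$. Here $Z_t$ is smooth, and the real number $\vartheta$ does not depend on $w\in\Lambda^p\mathbb C^d$.

Now let $h\to0$ along a sequence. Let $J_h$ be any subset of $J_h^{\rm all}=\{j:1\le h\lambda_j\le2\}$, and let $\mathcal P_h$ be the projection onto the span of the $u_j$ with $j\in J_h$.

**Proposition 5.1.** *Along a subsequence there is a bounded measurable matrix function $M$ on $T^*Q^\circ$ such that*
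$$(2\pi h)^d\operatorname{Tr}\bigl(\mathcal P_h\operatorname{Op}_h(a)\bigr)\to\int\operatorname{tr}(aM)\,d\zeta$$
*for all matrix valued $a\in C_c^\infty(T^*Q^\circ)$. It has the following properties:*

1. $0\le M\le\mathbf 1_{[1,2]}(|\xi|)\,\Pi(\xi)$;
2. $(2\pi h)^d|J_h|\to\int\operatorname{tr}M\,d\zeta$;
3. *for every $t$, almost everywhere,* $M\circ\Phi^t=\rho(\mathsf R_t)M\rho(\mathsf R_t)^{-1}$.

*Proof.* For a smooth field $Z=Z(\zeta)$ define matrices $m_h^Z(\zeta)$ by
$$\langle m^Z_h(\zeta)w,w'\rangle=\langle\mathcal P_h\psi^Z_\zeta w,\psi^Z_\zeta w'\rangle.$$
Then $0\le m_h^Z\le1$. Let $M$ be a weak-$*$ limit of $m_h^{i1}$. One has
$$\int\operatorname{tr}(am_h^Z)\,d\zeta=(2\pi h)^d\operatorname{Tr}(\mathcal P_hA^Z),\qquad A^Z=(2\pi h)^{-d}\int|\psi^Z_\zeta\rangle\langle\psi^Z_\zeta|\otimes a(\zeta)\,d\zeta .$$
Up to negligible terms, the Weyl symbol of $A^Z$ is an average of $a$ over Gaussians of width $O(h^{1/2})$. It tends to $a$ in $L^2$, so $A^Z-\operatorname{Op}_h(a)$ has Hilbert–Schmidt norm $o(h^{-d/2})$. By (5.2) the Hilbert–Schmidt norm of $\mathcal P_h$ is $O(h^{-d/2})$. This proves the limit formula, and shows that all the $m_h^Z$ have the same weak-$*$ limit $M$.

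The packet $\psi^Z_\zeta w$ is a quasimode of $h^2\Delta$ with energy $|\xi|^2$ and error $O(h^{1/2})$. If $\Pi(\xi)w=0$, then $w=\xi\wedge w'$, and the packet is within $O(h^{1/2})$ of a multiple of $h\,d(\psi^Z_\zeta w')$, which is orthogonal to $\mathcal H_p$. If $\Pi(\xi)w=w$, then $w=\iota_\xi w'$, and the packet is within $O(h^{1/2})$ of a multiple of $h\,d^*(\psi^Z_\zeta w')\in\mathcal H_p$. The limit belonging to $J_h^{\rm all}$ is therefore $M^{\rm all}=\mathbf 1_{[1,2]}(|\xi|)\Pi(\xi)$. This gives the first property.

Testing with scalar functions $0\le a\le1$ gives $\int\operatorname{tr}M\le\liminf(2\pi h)^d|J_h|$. The same inequality holds for $M^{\rm all}-M$ and $J_h^{\rm all}\setminus J_h$. By (5.2) the sum of the two inequalities is an equality, and the second property follows.

Since $\mathcal P_h$ commutes with $e^{-ith\Delta}$, formula (5.3) yields
$$m_h^{i1}(\zeta)=\rho(\mathsf R_t(\zeta))^{-1}\,m_h^{Z_t}(\Phi^t\zeta)\,\rho(\mathsf R_t(\zeta))+o(1)$$
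locally uniformly on $\Omega_t$. As $\Phi^t$ preserves $d\zeta$, passing to weak-$*$ limits gives the third property. ∎

## 6 Quantum ergodicity

As observables we take matrix valued classical pseudodifferential operators $A$ of order zero whose kernels have compact support in $Q^\circ\times Q^\circ$. If $a$ is the principal symbol of $A$ and $dL$ is the normalised Liouville measure on $Q\times S^{d-1}$, put
$$\mathrm M(A)=\frac1{k_p}\int\operatorname{tr}\bigl(a(q,\omega)\Pi(\omega)\bigr)\,dL(q,\omega).$$
This is the average over all positions, all directions and all transversal polarisations.

**Theorem 6.1.** *Let $d\ge3$, and let $\Lambda$ and $\mathcal C$ be arbitrary. There is $r_0>0$ such that for $r<r_0$, for $0\le p\le d-1$ and for every orthonormal eigenbasis $(u_j)$ of $\mathcal H_p$,*
$$\lim_{\lambda\to\infty}\frac1{N(\lambda)}\sum_{\lambda_j\le\lambda}\bigl|\langle Au_j,u_j\rangle-\mathrm M(A)\bigr|=0 \tag{6.1}$$
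*for every observable $A$. There is a subsequence of density one, independent of $A$, along which $\langle Au_j,u_j\rangle\to\mathrm M(A)$.*

*Proof.* Take $r_0$ from Proposition 3.1 for the representation on $\bigoplus_p\operatorname{End}(\Lambda^p\mathbb C^d)$. Let $J_h$ and $M$ be as in Proposition 5.1.

By property 3 and Fubini's theorem, the restriction of $M$ to almost every shell $|\xi|=\text{const}$ is essentially constant along free flights and defines an invariant field on $X$. This field is isotropic. By property 1 it acts only on $\Lambda^p(\xi^\perp)\otimes\mathbb C$, on which the stabiliser $\mathrm O(d-1)$ of $\xi$ acts irreducibly. Schur's lemma therefore gives
$$M=f(|\xi|)\,\Pi(\xi)$$
with a scalar function $f$.

Let $\chi\in C_c^\infty(0,\infty)$ equal one near $[1,2]$. By interior ellipticity, uniformly for $j\in J_h^{\rm all}$,
$$\langle Au_j,u_j\rangle=\bigl\langle\operatorname{Op}_h\bigl(a(q,\xi/|\xi|)\chi(|\xi|)\bigr)u_j,u_j\bigr\rangle+o(1).$$
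Hence $(2\pi h)^d\sum_{j\in J_h}\langle Au_j,u_j\rangle$ tends to $\mathrm M(A)\int\operatorname{tr}M\,d\zeta$. With property 2 we obtain
$$h^d\sum_{j\in J_h}\bigl(\langle Au_j,u_j\rangle-\mathrm M(A)\bigr)\to0 .$$
Every sequence $h\to0$ has a subsequence with this property, so it holds for every choice of the sets $J_h$.

We may assume that $A$ is selfadjoint. Take for $J_h$ first the indices with positive summand, and then those with negative summand. This gives
$$\sum_{j\in J_h^{\rm all}}|\langle Au_j,u_j\rangle-\mathrm M(A)|=o(h^{-d}),$$
and summation over dyadic ranges proves (6.1). The usual diagonal argument over a countable dense set of symbols [Zel87, Col85] provides the subsequence. ∎

The limit measure has total mass one in the interior, so no mass escapes to the boundary. The conclusion therefore extends to multiplication by any continuous matrix function on $Q$.

We finally turn to Euclidean cavities.

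**Corollary 6.2.** *Fix a rectangular box in $\mathbb R^3$ and a non-empty finite set of interior points. Let $D$ be the box with the balls of radius $r$ about these points removed. If $r$ is sufficiently small, every orthonormal basis $(E_j)$ of solutions of (5.1) in $D$ satisfies the conclusion of Theorem 6.1. In particular, along a subsequence of density one,*
$$\int_D\chi(q)\,E_j(q+y/\lambda_j)E_j(q)^*\,dq\ \longrightarrow\ \frac{\int_D\chi}{\operatorname{vol}D}\int_{S^2}e^{iy\cdot\omega}\,\frac{1-\omega\omega^T}2\,d\omega \tag{6.2}$$
*for all $y\in\mathbb R^3$ and $\chi\in C_c(D^\circ)$, where $d\omega$ is the normalised measure on $S^2$.*

*Proof.* Reflection in the walls unfolds $D$ to a table $Q$ consisting of eight copies of $D$. The modes of $D$ correspond to the eigenforms in $\mathcal H_1$ that are odd under pullback by each wall reflection. Complete them to an eigenbasis of $\mathcal H_1$.

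The eight reflected images of a wave packet centred away from the walls have disjoint supports. For the odd eigenforms, the limit in Proposition 5.1 is therefore $M^{\rm all}/8$. By property 2 they have density $1/8$, so (6.1) passes to this subfamily. The change of normalisation from $Q$ to $D$ replaces $\operatorname{vol}Q$ by $\operatorname{vol}D$.

For (6.2) put $h=1/\lambda_j$. Then $E_j$ is microlocalised on $|\xi|=1$, and translation by $hy$ has the symbol $e^{iy\cdot\xi}$. ∎

**Remark 6.3.** The right-hand side of (6.2) is the correlation function of the isotropic plane wave model [Hil98, EDKS99]. For $y=0$ it says that each Cartesian component of the field carries one third of the electric energy in every subregion. The same proof, with the symmetry group of the cube in place of the eight reflections, applies to one forty-eighth of a cube with a small central ball. This is the geometry of the experiment [A+97], apart from the restriction on the radius.

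## Appendices

### A The twist of a trapped skew ray

We use the setting at the end of the proof of Theorem 4.1. The radius is small and fixed, and constants may now depend on it.

**Lemma A.1.** *There is $\kappa>1$ such that $\|\mathsf h_s-\mathsf h_{2s}\|\asymp s\kappa^{-2s}$ as $s\to\infty$.*

*Proof.* Let $\omega$ be the direction from $a$ to $b$. Number the collisions during the round trips by $i=0,\dots,2s$, so that even $i$ belong to $B_a$. Let $\xi_i$ be the component of $q_i-a$ orthogonal to $\omega$.

*Angular momentum.* The component of the law of reflection orthogonal to $\omega$ reads
$$\frac{\xi_{i+1}-\xi_i}{\tau_i}-\frac{\xi_i-\xi_{i-1}}{\tau_{i-1}}=\frac{2\cos\varphi_i}r\,\xi_i,\qquad0<i<2s. \tag{A.1}$$
For small $r$ this implies $|\xi_i|\le C\epsilon_i$, where $\epsilon_i=2^{-\min(i,2s-i)}$. The coefficients of (A.1) are smooth functions of $\xi_{i-1},\xi_i,\xi_{i+1}$. Its linearisation at the axis is
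$$\xi_{i+1}+\xi_{i-1}=(\kappa+\kappa^{-1})\xi_i,\qquad\kappa+\kappa^{-1}=2+2(|b-a|-2r)/r,\quad\kappa>1.$$

Along a given orbit, (A.1) is a linear recurrence with scalar coefficients. Thus $\xi_i=t_i'\xi_0+t_i\xi_{2s}$, where $t$ is the scalar solution with $t_0=0$ and $t_{2s}=1$. This solution is increasing. The ratios $t_i/t_{i+1}$, $i\geq1$, are bounded away from zero and, up to errors $O(\epsilon_i)$, follow the iteration
$$\varrho\mapsto(\kappa+\kappa^{-1}-\varrho)^{-1}. \tag{A.2}$$
This map contracts $[0,1]$ towards $\kappa^{-1}$, and $\sum_i\epsilon_i$ is bounded. Hence $t_1\asymp\kappa^{-2s}$.

The angular momentum $\ell=\det(\omega,q-a,v)$ about the axis is conserved during the round trips, and equals $t_1\det(\omega,\xi_0,\xi_{2s})/\tau_0$. By (2.5), the directions of $\xi_0$ and $\xi_{2s}$ are within $O(r)$ of those of the components of $a'-a$ and $a''-a$ orthogonal to $\omega$. These are not parallel, so
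$$|\ell|\asymp\kappa^{-2s}. \tag{A.3}$$

*Geometric phase.* The vectors $w_i=(-1)^iv_i$, $0\le i<2s$, are close to $\omega$. Let $G_i$ be the rotation along the shortest arc from $\omega$ to $w_i$, and let $\operatorname{Rot}(\phi)$ be the rotation about $\omega$ by the angle $\phi$. The matrix $-R_{n_i}$ is the half-turn about the bisector of $w_{i-1}$ and $w_i$. Equivalently, it is the half-turn about $w_{i-1}$ followed by the rotation along the shortest arc from $w_{i-1}$ to $w_i$. Therefore
$$R_{n_i}=G_i\,R_\omega\operatorname{Rot}(\phi_i)\,G_{i-1}^{-1},$$
where $\phi_i$ is the oriented area of the spherical triangle $(\omega,w_{i-1},w_i)$. It is given by
$$\tan\frac{\phi_i}2=\frac{\det(\omega,w_{i-1},w_i)}{1+\omega\cdot w_{i-1}+\omega\cdot w_i+w_{i-1}\cdot w_i},\qquad\det(\omega,w_{i-1},w_i)=\frac{2\ell\cos\varphi_i}r .$$
All $\phi_i$ thus have the same sign and are comparable to $\ell$. By (A.3),
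$$\mathsf h_s=L_s\operatorname{Rot}(\Theta_s)L_s',\qquad|\Theta_s|\asymp s\kappa^{-2s}. \tag{A.4}$$
The orthogonal matrix $L'_s$ collects $G_0^{-1}$ and all factors up to the collision $i=0$. The matrix $L_s$ collects $G_{2s-1}R_\omega$ and all factors from the collision $i=2s$ on.

*Dependence of the ends on $s$.* Compare the orbits with $s$ and $2s$ round trips, aligned at $i=0$. Each equation in (2.5) involves only neighbouring indices and has Lipschitz constant at most $1/4$. By induction from the first equation, the difference of the normals at any index below $2s$ is at most $1/4$ of the difference at the next index. Let $D_i$ be the distance between the two values of $\xi_i$. Together with (2.1) we obtain $\|L_s'-L_{2s}'\|\le CD_1$, and $D_{i-1}\le D_i$ for $1<i<2s$.

Subtracting the two equations (A.1) gives
$$(\kappa+\kappa^{-1})D_i\le D_{i-1}+D_{i+1}+C\epsilon_i(D_{i-1}+D_i+D_{i+1}).$$
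Except for a bounded number of indices at either end, the ratios $D_i/D_{i+1}$ are thus bounded above by the iteration (A.2), up to errors $O(\epsilon_i)$. It follows that $D_1\le C\kappa^{-2s}$, and so $\|L_s'-L_{2s}'\|\le C\kappa^{-2s}$.

Aligning the orbits at the other end and reversing time gives the same bound for $L_s-L_{2s}$. Since $|\Theta_s-\Theta_{2s}|\asymp s\kappa^{-2s}$, the lemma follows from (A.4). ∎

### B Reflection of Gaussian beams

We derive (5.3) from the construction of reflected Gaussian beams in [Ral82]. In the interior $\Delta$ acts componentwise, so the scalar beam multiplied by a constant vector $w$ solves the Schrödinger equation to any required order.

At a transversal reflection with normal $n$ one adds a second beam, with momentum $\xi'=R_n\xi$. Its phase is chosen to agree with that of the incoming beam on $\mathbb R\times\partial Q$, to high order at the point of reflection. The imaginary part of its spatial Hessian is again positive definite. If $w'$ is its leading amplitude, the relative boundary conditions become
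$$(w+w')_{\tan}=0,\qquad(\iota_\xi w+\iota_{\xi'}w')_{\tan}=0. \tag{B.1}$$

Write $w'=w_1+n\wedge w_2$ with tangential $w_1,w_2$. Then
$$w'_{\tan}=w_1,\qquad(\iota_{\xi'}w')_{\tan}=\iota_{\xi'}w_1+(\xi'\cdot n)\,w_2 .$$
Since $\xi'\cdot n\ne0$, the system (B.1) has a unique solution $w'$, also when arbitrary right-hand sides are inserted. The boundary errors can therefore be removed order by order, as in the scalar case.

The map $\rho(R_n)$ does not change tangential parts, and $\iota_{\xi'}\rho(R_n)w=R_n(\iota_\xi w)$, where $R_n$ acts naturally on $(p-1)$-forms. The solution of (B.1) is thus
$$w'=-\rho(R_n)w .$$

After the finitely many reflections up to time $t$, we have an approximate solution whose interior and boundary errors are $O(h^N)$ in any prescribed norm, with $N$ as large as we wish. Subtract a smooth extension of the boundary error and apply Duhamel's formula. The leading term at time $t$ is a scalar multiple of $\psi^{Z_t}_{\Phi^t\zeta}\rho(\mathsf R_t)w$. By unitarity the scalar has modulus $1+O(h^{1/2})$, which gives (5.3).

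## References

[A+97] H. Alt et al., *Wave dynamical chaos in a superconducting three-dimensional Sinai billiard*, Phys. Rev. Lett. **79** (1997).

[BCST02] P. Bálint, N. Chernov, D. Szász and I. P. Tóth, *Multi-dimensional semi-dispersing billiards: singularities and the fundamental theorem*, Ann. Henri Poincaré **3** (2002).

[BCST03] P. Bálint, N. Chernov, D. Szász and I. P. Tóth, *Geometry of multi-dimensional dispersing billiards*, Astérisque **286** (2003), 119–150.

[BG00] J. Bolte and R. Glaser, *Quantum ergodicity for Pauli Hamiltonians with spin 1/2*, Nonlinearity **13** (2000).

[BG04] J. Bolte and R. Glaser, *A semiclassical Egorov theorem and quantum ergodicity for matrix valued operators*, Comm. Math. Phys. **247** (2004).

[BGr80] M. Brin and M. Gromov, *On the ergodicity of frame flows*, Invent. Math. **60** (1980).

[Che04] Y.-C. Chen, *Anti-integrability in scattering billiards*, Dyn. Syst. **19** (2004).

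[CLMS24] M. Cekić, T. Lefeuvre, A. Moroianu and U. Semmelmann, *On the ergodicity of the frame flow on even-dimensional manifolds*, Invent. Math. **238** (2024).

[Col85] Y. Colin de Verdière, *Ergodicité et fonctions propres du laplacien*, Comm. Math. Phys. **102** (1985).

[EDKS99] B. Eckhardt, U. Dörr, U. Kuhl and H.-J. Stöckmann, *Correlations of electromagnetic fields in chaotic cavities*, Europhys. Lett. **46** (1999).

[GL93] P. Gérard and É. Leichtnam, *Ergodic properties of eigenfunctions for the Dirichlet problem*, Duke Math. J. **71** (1993).

[Hil98] D. A. Hill, *Plane wave integral representation for fields in reverberation chambers*, IEEE Trans. Electromagn. Compat. **40** (1998).

[JS07] D. Jakobson and A. Strohmaier, *High energy limits of Laplace-type and Dirac-type eigenfunctions and frame flows*, Comm. Math. Phys. **270** (2007).

[KS86] A. Katok and J.-M. Strelcyn, *Invariant Manifolds, Entropy and Billiards; Smooth Maps with Singularities*, Lecture Notes in Math. 1222, Springer, 1986.

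[Liv72] A. N. Livšic, *Cohomology of dynamical systems*, Math. USSR Izv. **6** (1972).

[Ral82] J. Ralston, *Gaussian beams and the propagation of singularities*, in: Studies in Partial Differential Equations, MAA Stud. Math. 23, 1982.

[SC87] Ya. G. Sinai and N. I. Chernov, *Ergodic properties of certain systems of two-dimensional discs and three-dimensional balls*, Russian Math. Surveys **42**:3 (1987), 181–207.

[Shn74] A. I. Shnirelman, *Ergodic properties of eigenfunctions*, Uspekhi Mat. Nauk **29**:6 (1974).

[Zel87] S. Zelditch, *Uniform distribution of eigenfunctions on compact hyperbolic surfaces*, Duke Math. J. **55** (1987).

[Zim76] R. J. Zimmer, *Extensions of ergodic group actions*, Illinois J. Math. **20** (1976).

[ZZ96] S. Zelditch and M. Zworski, *Ergodicity of eigenfunctions for ergodic billiards*, Comm. Math. Phys. **175** (1996).
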